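\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\evensidemargin\oddsidemargin

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\hX}{\hat{\mathbf{X}}}

\begin{document}

\title{On the moment problem for infinitely divisible distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that moment-determinacy is not a time dependent property of real L\'evy processes: if one marginal is determined by its moments, then all of them are. No regularity is assumed. We give a necessary and sufficient condition which involves only the masses given by the L\'evy measure to distant unit intervals. For a generalized Gamma convolution this condition is the determinacy of the L\'evy measure, but for a self-decomposable law it can be strictly stronger. We also disprove Simon's conjectures on the infinite divisibility and the bell-shape of the $\alpha$-Sun distribution in the Weibull case.
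\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_t,\ t\ge 0\}$ be a real L\'evy process with finite moments of all orders. We write $\nu$ for its L\'evy measure and $\mu_t$ for the law of $X_t$, so that $\mu_1$ is an arbitrary infinitely divisible (ID) law with finite moments and $\mu_t$ is its convolution power of order $t$. A finite measure on $\RR$ is called $M$-det if no other positive measure on $\RR$ has the same integer moments, and $M$-indet otherwise. If $\mu_s$ is $M$-indet, then so is $\mu_{s+t}=\mu_s*\mu_t$, because the Fourier transform of $\mu_t$ has no zeros - see \cite{Dev} for a more general fact. Hence there is a critical time $T\in[0,\infty]$ such that $X_t$ is $M$-det for $t<T$ and $M$-indet for $t>T$.

Finite positive thresholds are common in the multiplicative setting. In \cite{Sun}, Simon studies the infinite divisibility and the moment problem for the $\alpha$-Sun random variables, and shows that the positive power $\hX_{\alpha,\gamma}^{\,t}$ of the variable of Weibull type is $M$-det exactly when $t\le 2\gamma$. Berg \cite{Be05} had found that the product convolution semigroup with moments $(n!)^t$ loses its determinacy after $t=2$, and the critical times of such semigroups are investigated in \cite{PV, MB}. It is natural to ask whether an ordinary convolution semigroup can behave in the same way. This question belongs to Sato's programme on time dependent distributional properties, among which are absolute continuity and unimodality - see Chapters 5 and 10 in \cite{Sato}. The moment problem for ID laws goes back to Heyde \cite{Hey} and Berg \cite{Be00}, and we refer to \cite{Leh, LS} for sufficient conditions in the related case of random sums.

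The usual criteria, surveyed in \cite{Lin}, do not give the answer. Carleman's condition is not necessary for determinacy. Krein's condition is known to be necessary for indeterminacy under regularity assumptions on the density, like those checked in \cite{MB, Sun}, whereas $\mu_t$ may be discrete or singular and may have a very irregular tail. Moreover, determinacy does depend on time for random walks, since Berg \cite{Be85} has constructed an $M$-det law whose convolution square is $M$-indet. We are not aware of any previous answer for L\'evy processes. Our main result is that $T$ is always zero or infinite.

\begin{Theo}
\label{time}
If $X_t$ is $M$-det for some $t>0$, then it is $M$-det for every $t>0$. When $X$ is a subordinator, the same holds for the Stieltjes moment problem, and the two notions of determinacy coincide.
\end{Theo}

We can therefore say that the process $X$ itself is $M$-det or $M$-indet. Theorem \ref{time} follows from a characterization in terms of the L\'evy measure. For $n\in\ZZ^*=\ZZ\setminus\{0\}$, set
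$$\nu_n\; =\; \nu\big([n-\tfrac12,n+\tfrac12)\big)\qquad\mbox{and}\qquad q(n)\; =\; 1+\log^+(1/\nu_n)\,\in\,[1,\infty].$$
Define the cost of reaching $x\in\RR$ by
\begin{equation}
\label{Q}
Q(x)\; =\; \inf\Big\{\log k!\, +\, \sum_{i=1}^k q(n_i)\, +\, \Big|x-\sum_{i=1}^k n_i\Big|\; :\; k\ge 0,\ n_1,\ldots,n_k\in\ZZ^*\Big\}.
\end{equation}
The function $Q$ is $1$-Lipschitz and satisfies $0\le Q(x)\le |x|$.

\begin{Theo}
\label{crit}
The following assertions are equivalent.

\smallskip

{\em (a)} The random variable $X_t$ is $M$-det for some $t>0$.

\smallskip

{\em (b)} The measure $e^{-Q(x)}dx$ is $M$-det.

\smallskip

{\em (c)} Every finite measure which integrates $e^{\theta Q}$ for some $\theta>0$ is $M$-det.

\smallskip

{\em (d)} The polynomials are dense in $L^p(\mu_t)$ for every $t>0$ and $p\in[1,\infty)$.

\smallskip

{\em (e)} The polynomials are dense in $L^1(\mu_t)$ for some $t>0$.
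\end{Theo}

Assertion (b) replaces an arbitrary ID law by a positive density with a Lipschitz logarithm, built directly from $\nu$. For instance, Krein's test can be applied to this density even when $\mu_t$ is discrete. Assertions (d) and (e) are specific to ID laws, since for a general measure the density of polynomials depends on $p$, and their density in $L^1$ does not imply determinacy - see \cite{BC}. By (e) and the Hahn-Banach theorem, every $M$-indet ID law $\mu$ shares its moments with a segment of distinct laws $(1+ug)\mu$, $u\in[-1,1]$, where $|g|\le 1$. With the terminology of \cite{Sto}, it is the centre of a Stieltjes class. Finally, (c) leads to the following comparison principle.

\begin{Coro}
\label{comp}
Let $X'$ be another L\'evy process with finite moments, having L\'evy measure $\nu'$. Suppose that $\nu'_n\ge \nu_n^{\,a}$ for some $a>0$ and all $|n|$ large enough. If $X$ is $M$-indet, then so is $X'$.
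\end{Coro}

In particular the drift, the Gaussian component, the jumps of bounded size and the arithmetic structure of $\nu$ have no influence on determinacy. Only the order of magnitude of $\log \nu_n$ matters.

The proof of Theorem \ref{crit} estimates the values of a polynomial $P$ of degree $d$ in the complex plane in terms of $\EE|P(X_t)|$. By the independence of the increments, such an estimate at time $s$ bounds $P$ on a horizontal line in terms of $\EE|P(X_{s+\eps})|$. If (c) fails, this bound gives an estimate at time $s+\eps$ with a smaller exponential type. Since the support of an ID law with jumps contains a sequence of positive density, the gain in the type can be traded for a gain in the constant. We perform infinitely many such steps within a finite time interval, and this removes the dependence on $d$.

\medskip

It is elementary that $X$ is $M$-indet whenever the finite measure $x^2\nu(dx)$ is. The converse cannot be expected for compound Poisson processes in view of \cite{Be85}, but one may hope for it when $\nu$ is regular. Recall that an ID law on $[0,\infty)$ is self-decomposable if $\nu(dx)=k(x)x^{-1}dx$ with $k$ non-increasing, and that it is a generalized Gamma convolution (GGC) if moreover $k$ is completely monotone - see \cite{Bo, Sato}. The next result separates these two classes.

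\begin{Theo}
\label{levy}
{\em (a)} Let $X$ be a subordinator whose L\'evy measure has a log-convex density in a neighbourhood of infinity. Then $X$ is $M$-det if and only if $x^2\nu(dx)$ is $M$-det. In particular, this equivalence holds for every {\em GGC} with finite moments.

\smallskip

{\em (b)} There exists an $M$-indet self-decomposable law on $[0,\infty)$ such that $x^2\nu(dx)$ is $M$-det.
\end{Theo}

Our last result deals with the random variable $\hX_{\alpha,\gamma}$ mentioned above, which was introduced in \cite{HG} for $\alpha\in(0,1)$ and $\gamma>0$. Its density solves
$$h(x)\; =\; \frac{\gamma}{x}\int_x^{x/\alpha}(x-\alpha u)^\gamma\, h(u)\,du$$
on $(0,\infty)$. Simon \cite{Sun} observed that it is not ID for $\gamma>1$, and conjectured that for all $\alpha\in(0,1)$ and $\gamma\le 1$ it is a GGC and has a bell-shaped density. This would provide a family of subordinators covered by Theorem \ref{levy} (a), whose determinacy changes at $\gamma=1/2$. It turns out that even infinite divisibility can fail.

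\begin{Theo}
\label{sun}
For every $\alpha$ close enough to $1$, there exists $\gamma_\alpha<1$ such that $\hX_{\alpha,\gamma}$ is not {\em ID} for any $\gamma\in(\gamma_\alpha,1]$. For these parameters its law is not a {\em GGC} and its density is not bell-shaped.
\end{Theo}

The proof is independent of the other ones. We let $\alpha\to1$ in a functional equation for the moment generating function, and the obstruction comes from the branch point of the Lambert function.

\medskip

All these results are proved in Section 2, starting with Theorem \ref{crit}. In Section 3 we show that determinacy is far from being preserved under the convolution of two different ID laws, and we mention what remains open.

\section{Proofs}

\subsection{Proof of Theorem \ref{crit}}

We fix $t>0$. Polynomials have complex coefficients. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $X$, on $t$ and on the parameter $\delta$ below, but never on a polynomial or on its degree. We will use several times the obvious fact that a measure with finite moments is $M$-indet as soon as it dominates a positive multiple of an $M$-indet measure. We begin with two probabilistic lemmas.

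\begin{Lemm}
\label{LQ}
{\em (i)} One has $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$.

{\em (ii)} One has $\EE[e^{Q(X_t)/2}]<\infty$.

{\em (iii)} There exists $c>0$ such that for every $x\in\RR$ and $\eps\in(0,t]$, one can find $\rho>0$ with
$$\PP[|X_\eps-x|\le\rho]\;\ge\; c\, e^{2\rho-1/\eps-2Q(x)}.$$
\end{Lemm}

\begin{proof}
Since $X$ has finite moments, $\nu_n$ decays faster than any power of $|n|$, by Theorem 25.3 in \cite{Sato}. Given $A>0$, we can thus choose $N\ge1$ such that $q(n)\ge A\log(1+|n|)$ for $|n|>N$. For $|n|\le N$, we have $q(n)\ge |n|/N$. In \eqref{Q}, let $x'$ be the sum of those $n_i$ for which $|n_i|>N$. The quantity to be minimized is then at least
$$A\log(1+|x'|)\,+\,|x-x'|/N\;\ge\; A\log(1+|x|)\,-\,C_A$$
for some constant $C_A$, which gives (i).

Write $X=Y+Z$, where $Z$ is the compound Poisson process formed by the jumps lying outside $[-\frac12,\frac12)$. Its rate is $\lambda=\sum\nu_n$. The L\'evy process $Y$ is independent of $Z$ and has bounded jumps, hence finite exponential moments. If $Z$ has $k$ jumps before time $t$, in the unit intervals centred at $n_1,\ldots,n_k$, then $Q(X_t)\le\log k!+\sum(q(n_i)+\frac12)+|Y_t|$. Therefore
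$$\EE[e^{Q(X_t)/2}]\;\le\;\EE[e^{|Y_t|/2}]\,\sum_{k\ge0}\frac{(tB)^k}{\sqrt{k!}}\qquad\mbox{with}\qquad B\,=\,e\sum_{n\in\ZZ^*}(\nu_n+\sqrt{\nu_n})\,<\,\infty,$$
and (ii) follows.

For (iii), take $b>0$ such that $\PP[\sup_{s\le t}|Y_s|\le b]\ge 1/2$. Choose $k,n_1,\ldots,n_k$ for which the quantity in \eqref{Q} is at most $Q(x)+1$, and set $\rho=b+k/2+|x-\sum n_i|$. We have $|X_\eps-x|\le\rho$ as soon as $|Y_\eps|\le b$ and $Z$ has exactly $k$ jumps before time $\eps$, lying successively in the unit intervals centred at $n_1,\ldots,n_k$. Since $\eps^k\ge e^{-1/\eps}/k!$ and $\nu_n\ge e^{1-q(n)}$, this event has probability at least
$$\frac{e^{-\lambda t}\,\eps^k}{2\,k!}\prod_{i=1}^k\nu_{n_i}\;\ge\;\frac12\exp\Big(-\lambda t-\frac1\eps+k-2\log k!-\sum_{i=1}^kq(n_i)\Big)\;\ge\; c\,e^{2\rho-1/\eps-2Q(x)}.$$
\end{proof}

\begin{Lemm}
\label{LW}
Suppose $\nu\neq0$. There exist $\ell\ge1$ and compact intervals $W_j\subset[-2j\ell,2j\ell]$, $j\ge 1$, at mutual distance at least one, such that
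$$\PP[X_s\in W_j]\;\ge\;(j+1)^{-Cj}$$
for all $j\ge1$ and $s\in[t/2,t]$.
\end{Lemm}

\begin{proof}
By symmetry we may suppose that $\nu([a,2a])>0$ for some $a>0$. Isolating the jumps in $[a,2a]$, we get $X_s=Y'_s+S_{N_s}$, where $Y'$ is a L\'evy process, $N$ is a Poisson process, $S$ is a random walk with steps in $[a,2a]$, and all three are independent. Take $b>0$ such that $\PP[\sup_{s\le t}|Y'_s|\le b]\ge1/2$, and set
$$\ell\,=\,2a+2b+1,\qquad W_j\,=\,[j\ell,(j+1)\ell-1].$$
Let $\tau$ be the first index such that $S_\tau\ge j\ell+b$. Then $\tau\le Cj$ and $S_\tau\le j\ell+b+2a$, so that $X_s\in W_j$ whenever $|Y'_s|\le b$ and $N_s=\tau$. Consequently $\PP[X_s\in W_j]\ge\frac12\min_{k\le Cj}\PP[N_s=k]$, which gives the required bound uniformly in $s\in[t/2,t]$.
\end{proof}

The next two lemmas are classical in nature. They are consequences of Hermite's interpolation formula and of the Hermite-Biehler argument, respectively.

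\begin{Lemm}
\label{LH}
Let $\ell\ge1$, $0<\delta\le1/(50\ell)$ and $m\ge1$. Let $\xi_1,\ldots,\xi_m\in[-2m\ell,2m\ell]$ be at mutual distance at least one. If an entire function $F$ satisfies $|F(z)|\le Ae^{\delta|z|/2}$ on $\CC$ and $|F(\xi_j)|\le B$ for all $j$, then
$$\sup_{z\in\CC}\,|F(z)|\,e^{-\delta|z|}\;\le\;2A\,e^{-\delta\ell m}\,+\,m(4m\ell)^mB.$$
\end{Lemm}

\begin{proof}
Set $r=2m\ell$. For $|z|\ge r$, we have directly $|F(z)|e^{-\delta|z|}\le Ae^{-\delta\ell m}$. For $|z|\le r$, we write
$$F(z)\;=\;\sum_{j=1}^mF(\xi_j)\prod_{k\ne j}\frac{z-\xi_k}{\xi_j-\xi_k}\;+\;\frac1{2\pi\ii}\oint_{|w|=5r}\Big(\prod_{j=1}^m\frac{z-\xi_j}{w-\xi_j}\Big)\frac{F(w)}{w-z}\,dw.$$
The sum is bounded by $m(2r)^mB$, and the last term by $\frac54\,2^{-m}Ae^{m/10}\le2Ae^{-m/50}\le 2Ae^{-\delta\ell m}$.
\end{proof}

\begin{Lemm}
\label{LR}
For every polynomial $P\neq 0$ and $z\in\CC$, there exists a polynomial $P_0$ without non-real zeros such that $\deg P_0\le\deg P$, $|P_0|\le|P|$ on $\RR$, and $|P(z)|\le2|P_0(z)|$.
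\end{Lemm}

\begin{proof}
By symmetry we may suppose ${\rm Im}\,z\ge0$. Replacing each zero of $P$ in the upper half-plane by its conjugate does not change $|P|$ on $\RR$ and does not decrease $|P(z)|$. We may thus suppose that all zeros lie in the closed lower half-plane, and also that one of them is not real. Set $P^*(w)=\overline{P(\bar w)}$. Then $|P|>|P^*|$ in the open upper half-plane, $|P|<|P^*|$ in the open lower half-plane, and $|P|=|P^*|$ on $\RR$. Hence one of the two polynomials $(P\pm P^*)/2$, whose sum is $P$, has the required properties.
\end{proof}

\medskip

\noindent{\em The case where {\em (c)} holds.} Assertions (a) and (b) follow from Parts (ii) and (i) of Lemma \ref{LQ}. Let $p\in[1,\infty)$ have conjugate exponent $p'$, and let $f\in L^{p'}(\mu_t)$ be a real function orthogonal to all polynomials. The measures $f^+\mu_t$ and $f^-\mu_t$ have the same moments, and they integrate $e^{Q/2p}$ by H\"older's inequality and Lemma \ref{LQ} (ii). They are hence equal, so that $f=0$. This proves (d) and (e).

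\medskip

\noindent{\em The case where {\em (c)} fails.} We must show that the four other assertions fail. Observe first that $\nu_n>0$ for some $n$, since otherwise $Q(x)=|x|$ and (c) is Cram\'er's criterion. In particular, Lemma \ref{LW} applies.

By assumption, there exist $\theta>0$ and an $M$-indet measure $\sigma$ which integrates $e^{2\theta Q}$. A theorem of M.~Riesz states that the orthonormal polynomials $p_k$ of an $M$-indet measure satisfy $\sum_k|p_k(z)|^2\le C_\delta\, e^{\delta|z|}$ on $\CC$ for every $\delta>0$ - see Section 2.4 in \cite{Akh}. Expanding a polynomial $P$ in $L^2(\sigma)$ and using the Cauchy-Schwarz inequality, we obtain that for every $\delta>0$
\begin{equation}
\label{S}
|P(z)|\;\le\;C\,e^{\delta|z|}\,\sup_{x\in\RR}|P(x)|\,e^{-\theta Q(x)},\qquad z\in\CC.
\end{equation}
The constant $\theta$ may be very small. The following lemma increases it at the price of leaving the real axis. It uses the familiar device of approximating a $p$-th root by keeping one zero out of $p$.

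\begin{Lemm}
\label{LP}
For every $\delta>0$ there exists $C$ such that every polynomial $P$ without non-real zeros satisfies
$$|P(z)|\;\le\;C\,e^{\delta|z|}\,\sup_{x\in\RR}|P(x+\ii)|\,e^{-2Q(x)},\qquad z\in\CC.$$
\end{Lemm}

\begin{proof}
The supremum is finite by Lemma \ref{LQ} (i), and we normalize it to one. Fix an integer $p\ge4/\theta$. Let $x_1\le\cdots\le x_n$ be the zeros of $P$, let $N(x)=\sharp\{k:x_k\le x\}$, and define
$$R(w)\;=\;|P(\ii)|^{1/p}\prod_{1\le j\le n/p}\frac{w-x_{jp}}{|\ii-x_{jp}|}.$$
For ${\rm Im}\,w\ge1$, consider the function $\varphi(x)=\log|w-x|-\log|\ii-x|$ on $\RR$. It tends to zero at $\pm\infty$, and $|\varphi|\le\log(1+|w-\ii|)\le\log(2+|w|)$. Unless it vanishes identically it has at most two critical points, because the numerator of $\varphi'$ has degree at most two. Its total variation is therefore at most $4\log(2+|w|)$. The counting function of the zeros of $R$ is $\lfloor N/p\rfloor$, and an integration by parts gives
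$$\log|R(w)|\,-\,\frac1p\log|P(w)|\;=\;\int_\RR\Big(\frac{N(x)}p-\Big\lfloor\frac{N(x)}p\Big\rfloor\Big)\varphi'(x)\,dx.$$
We deduce
\begin{equation}
\label{root}
(2+|w|)^{-4}\,|P(w)|^{1/p}\;\le\;|R(w)|\;\le\;(2+|w|)^4\,|P(w)|^{1/p},\qquad {\rm Im}\,w\ge1.
\end{equation}
Since the zeros of $R$ are real, this implies
$$|R(x)|\;\le\;|R(x+\ii)|\;\le\;(3+|x|)^4\,e^{\theta Q(x)/2}\;\le\;C\,e^{\theta Q(x)},\qquad x\in\RR,$$
by Lemma \ref{LQ} (i). We now apply \eqref{S} to $R$, with $\delta/2p$ instead of $\delta$. The first inequality in \eqref{root} yields $|P(w)|\le C(2+|w|)^{4p}e^{\delta|w|/2}\le Ce^{\delta|w|}$ for ${\rm Im}\,w\ge1$. For an arbitrary $z$, it remains to observe that $|P(z)|\le|P(w)|$ with $w={\rm Re}\,z+\ii(1+|{\rm Im}\,z|)$.
\end{proof}

We come to the main estimate, which is that for every $\delta>0$ there exists $C$ such that
\begin{equation}
\label{key}
|P(z)|\;\le\;C\,e^{\delta|z|}\;\EE|P(X_t)|
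\end{equation}
for all polynomials $P$ and all $z\in\CC$. We may suppose $\delta\le1/(50\ell)$, where $\ell$ is given by Lemma \ref{LW}. For $d\ge0$ and $s\in[t/2,t]$, set
$$M_d(s)\;=\;\sup\big\{|P(z)|\,e^{-\delta|z|}\;:\;z\in\CC,\ \deg P\le d,\ \EE|P(X_s)|\le1\big\}.$$
If $\EE|P(X_s)|\le1$, then by Lemma \ref{LW} there exist points
\begin{equation}
\label{xi}
\xi_j\in W_j\qquad\mbox{such that}\qquad|P(\xi_j)|\,\le\,(j+1)^{Cj},\qquad j\ge1.
\end{equation}
Lagrange interpolation at $\xi_1,\ldots,\xi_{d+1}$ shows that $M_d$ is bounded on $[t/2,t]$ for each fixed $d$. We need a bound on $M_d(t)$ which does not depend on $d$.

Let $t/2\le s<s+\eps\le t$, and let $P$ be such that $\deg P\le d$ and $\EE|P(X_{s+\eps})|\le1$. For each real $y$, the definition of $M_d(s)$ applied to $P(y+\cdot)$ gives $|P(y+z)|\le M_d(s)\,e^{\delta|z|}\,\EE|P(y+X_s)|$. Integrating with respect to $\mu_\eps(dy)$, we get
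$$\EE|P(X_\eps+z)|\;\le\;M_d(s)\,e^{\delta|z|},\qquad z\in\CC.$$
Fix $x\in\RR$ and take $\rho$ as in Lemma \ref{LQ} (iii). On the event $\{|X_\eps-x|\le\rho\}$, the mean value inequality on the unit disc centred at $x+\ii$ implies
$$|P(x+\ii)|\;\le\;\frac1\pi\int_{|z|\le\rho+2}|P(X_\eps+z)|\,dA(z),$$
where $dA$ is the area measure. Taking expectations, we find
$$\PP[|X_\eps-x|\le\rho]\;|P(x+\ii)|\;\le\;(\rho+2)^2e^{\delta(\rho+2)}M_d(s)\;\le\;C\,e^{2\rho}M_d(s),$$
and Lemma \ref{LQ} (iii) gives $|P(x+\ii)|\le C\,M_d(s)\,e^{1/\eps+2Q(x)}$ for all $x\in\RR$. If $P$ has no non-real zeros, Lemma \ref{LP} with $\delta/2$ instead of $\delta$ then shows that
$$|P(z)|\;\le\;C\,M_d(s)\,e^{1/\eps}\,e^{\delta|z|/2},\qquad z\in\CC.$$
By Lemma \ref{LR}, this remains true without any condition on the zeros, after doubling $C$. Applying Lemma \ref{LH} with the points \eqref{xi} corresponding to the time $s+\eps$, we finally obtain
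\begin{equation}
\label{step}
M_d(s+\eps)\;\le\;C\,e^{1/\eps-\delta\ell m}\,M_d(s)\,+\,(m+1)^{Cm}
\end{equation}
for every integer $m\ge1$, where $C$ does not depend on $d,s,\eps,m$.

We iterate this inequality along a convergent sequence of times, as in the standard absorption lemma of elliptic regularity - see Lemma 1.1 in \cite{GG}. Set $s_j=t/2+t/(2j)$, so that $s_1=t$, and take $s=s_{j+1}$, $\eps=s_j-s_{j+1}$ and $m=j^3$ in \eqref{step}. This reads $M_d(s_j)\le a_jM_d(s_{j+1})+b_j$ with
$$a_j\,=\,C\exp\big(2j(j+1)/t-\delta\ell j^3\big)\qquad\mbox{and}\qquad b_j\,=\,(j^3+1)^{Cj^3}.$$
Hence, for every $J\ge1$,
$$M_d(t)\;\le\;\sum_{j=1}^Ja_1\cdots a_{j-1}\,b_j\;+\;a_1\cdots a_J\,M_d(s_{J+1}).$$
As $j\to\infty$, we have $\log(a_1\cdots a_{j-1})\sim-\delta\ell j^4/4$ and $\log b_j=O(j^3\log j)$. The series therefore converges, and its sum does not depend on $d$. For fixed $d$, the last term tends to zero as $J\to\infty$ because $M_d$ is bounded on $[t/2,t]$. This proves \eqref{key}.

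\medskip

We can now disprove (e). Suppose that a sequence of polynomials converges to $1/(x-\ii)$ in $L^1(\mu_t)$. By \eqref{key}, it converges locally uniformly to an entire function $F$ which is $O(e^{\delta|z|})$ for every $\delta>0$. The function $G(z)=(z-\ii)F(z)-1$ has the same growth property and vanishes $\mu_t$-almost everywhere, hence at some point of each $W_j$. Taking $B=0$ and letting $m\to\infty$ in Lemma \ref{LH} gives $G\equiv0$, which contradicts $G(\ii)=-1$. Since $t>0$ was arbitrary, (e) and (d) fail.

By the Hahn-Banach theorem, for every $t>0$ there is a real function $g$ with $|g|\le1$ such that
\begin{equation}
\label{ann}
g\mu_t\neq0\qquad\mbox{and}\qquad\int_\RR x^n g(x)\,\mu_t(dx)\,=\,0\quad\mbox{for all }n\ge0.
\end{equation}
The probability $(1+g)\mu_t$ differs from $\mu_t$ and has the same moments, so that (a) fails.

It remains to consider (b). Choose $L>1$ such that $\eta=\sum_{n\in\ZZ^*}e^{-(L-1)q(n)}<1$, which is possible by dominated convergence. Let $X'$ be the sum of a standard Brownian motion and of an independent compound Poisson process with L\'evy measure $\sum e^{-Lq(n)}\delta_n$. This process has finite moments and, with an obvious notation, $q'=1+Lq\le(L+1)q$, whence $Q'\le(L+1)Q$. Thus (c) fails for $X'$ as well, and $X_1'$ is $M$-indet by the above. On the other hand, the standard Gaussian density is bounded by $e^{-|x|}$, so that the density of $X'_1$ is at most
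$$\sum_{k\ge0}\;\sum_{n_1,\ldots,n_k}\frac1{k!}\exp\Big(-L\sum_{i=1}^kq(n_i)-\Big|x-\sum_{i=1}^kn_i\Big|\Big)\;\le\;e^{-Q(x)}\sum_{k\ge0}\eta^k.$$
This shows that $e^{-Q(x)}dx$ is $M$-indet, and the proof is complete.
\qed

\subsection{Proof of Theorem \ref{time} and Corollary \ref{comp}}

If $X_t$ is $M$-det for some $t>0$, then Theorem \ref{crit} (c) holds, and by Lemma \ref{LQ} (ii) all marginals are $M$-det. For a subordinator they are a fortiori determinate on $[0,\infty)$. Otherwise \eqref{ann} holds for every $t>0$, and for a subordinator the probability $(1+g)\mu_t$ is carried by $[0,\infty)$. This proves Theorem \ref{time}.

Under the assumption of the corollary, there is $N\ge1$ such that $q'(n)\le Nq(n)$ for $|n|>N$. Consider any choice of integers in \eqref{Q} and delete those with $|n_i|\le N$. The term $\log k!$ does not increase, and each deletion increases the last term by at most $N\le Nq(n_i)$. Therefore $Q'\le NQ$, and if Theorem \ref{crit} (c) fails for $X$, it fails for $X'$.
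\qed

\begin{Rem}
Suppose that $X$ is $M$-det, and let $Z$ be any random variable such that $\EE[e^{c|Z|}]<\infty$ for some $c>0$, not necessarily ID or independent of $X$. Since $Q(X_t+Z)\le Q(X_t)+|Z|$, Theorem \ref{crit} (c) and the Cauchy-Schwarz inequality show that $X_t+Z$ is $M$-det. Likewise, $f\mu_t$ is $M$-det for every non-negative $f\in L^p(\mu_t)$ with $p>1$.
\end{Rem}

\subsection{Proof of Theorem \ref{levy}}

We start with (a). Since $Q\le q(n)+1/2$ on the unit interval centred at $n$, the measure $x^2\nu(dx)$ integrates $e^{Q/2}$. By Theorem \ref{crit} (c), it is $M$-det whenever $X$ is, and this holds for every L\'evy process.

Conversely, suppose that $X$ is $M$-indet and that $\nu$ has a density $e^{-\phi}$ near infinity, with $\phi$ concave. By integrability, $\phi$ is non-decreasing. Take $x_0\ge 1$ large enough, continue $\phi$ to $[0,x_0]$ along a tangent at $x_0$, and add a constant. This gives a concave non-decreasing function $h$ on $[0,\infty)$ with $h(0)=0$, such that $\nu(dx)=c\,e^{-h(x)}dx$ on $(x_0,\infty)$. In particular, $h$ is non-negative and subadditive.

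Let $X'$ be the compound Poisson process with L\'evy measure $\nu'(dx)=e^{-2h(x)}\Un_{\{x>x_0\}}dx$. By the Cauchy-Schwarz inequality we have $\nu'_n\ge(\nu_n/c)^2\ge\nu_n^3$ for $|n|$ large, and $X'$ is $M$-indet by Corollary \ref{comp}. Subadditivity gives
$$\prod_{i=1}^ke^{-2h(x_i)}\;\le\;e^{-h(x_1+\cdots+x_k)}\prod_{i=1}^{k-1}e^{-h(x_i)}.$$
Hence the $k$-th convolution power of $\nu'$, which is carried by $(x_0,\infty)$, has a density bounded by $B^{k-1}e^{-h}$ with $B=\int_0^\infty e^{-h(x)}dx$. Summing over $k$, we see that the law $\mu'$ of $X_1'$ satisfies $\mu'\le\delta_0+C\nu$. Let $g$ be given by \eqref{ann} for $\mu'$. The signed measure $x^2g\mu'$ has vanishing moments, and its modulus is dominated by $Cx^2\nu$. It is not zero, since otherwise $g\mu'$ would be a non-zero multiple of $\delta_0$ with zero total mass. Therefore $x^2\nu(dx)$ is $M$-indet. Finally, the L\'evy density of a non-degenerate GGC is completely monotone, and hence log-convex.

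\medskip

The example for (b) is in the spirit of Rudin's construction \cite{Rud} of a quasi-analytic class which is not closed under division. Set $m_j=2^{10^j}$ and $x_j=m_j^2$ for $j\ge0$, and consider the driftless subordinator with L\'evy measure
$$\nu(dx)\;=\;\Big(\sum_{j\ge1}w_j\,\Un_{(0,x_j)}(x)\Big)\frac{dx}x,\qquad w_j\,=\,2^{-j}x_j^{-m_{j-1}}.$$
Its marginals are self-decomposable. For $j\ge1$ and $1\le n\le m_j$, we have
$$\int_0^\infty x^n\,\nu(dx)\;\le\;\sum_{i\ge1}w_i\,x_i^n\;\le\;\sum_{i\le j}2^{-i}x_j^n\,+\,\sum_{i>j}2^{-i}\;\le\;x_j^n.$$
All moments are thus finite, and the $n$-th moment $\kappa_n$ of $x^2\nu(dx)$ satisfies $\kappa_n^{1/2n}\le m_j^{1+2/n}\le2m_j$ for $m_j/2\le n\le m_j-2$. This implies $\sum\kappa_n^{-1/2n}=\infty$. By Carleman's criterion $x^2\nu(dx)$ is determinate on $[0,\infty)$, and also on $\RR$ since it has no atom at zero - see Theorem 2 and Fact A in \cite{Lin}.

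We next bound $Q$ from above. For $1\le n\le x_j$ we have $\nu_n\ge w_j/(2x_j)$, whence
$$q(n)\;\le\;C\,m_{j-1}\log m_j\;\le\;C\,m_j^{1/5}.$$
Let $x\in[x_j,x_{j+1}]$. Using the single integer $\lfloor x\rfloor$ in \eqref{Q} gives $Q(x)\le Cm_j\log m_{j+1}\le Cm_j^{6/5}$. We can also write $\lfloor x\rfloor$ as a sum of $k\le2x/x_j$ integers in $[1,x_j]$. Since $\log k\le20\log m_j$, this gives $Q(x)\le Cm_j^{1/5}x/x_j$. Combining the two bounds, we obtain
$$\int_{x_j}^{x_{j+1}}\frac{Q(x)}{x^{3/2}}\,dx\;\le\;C\,m_j^{-4/5}\int_1^\infty\frac{\min(y,m_j)}{y^{3/2}}\,dy\;\le\;C\,m_j^{-3/10}.$$
The right-hand side is summable, so that
$$\int_0^\infty\frac{Q(x^2)}{1+x^2}\,dx\;<\;\infty.$$
This is Krein's condition on the half-line for the density $e^{-Q}$, and by Theorem 4 in \cite{Lin} the restriction of $e^{-Q(x)}dx$ to $(0,\infty)$ is $M$-indet. Hence Theorem \ref{crit} (b) fails, and the subordinator is $M$-indet.
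\qed

\subsection{Proof of Theorem \ref{sun}}

We recall from Section 2.3 in \cite{Sun} the formula
\begin{equation}
\label{mom}
\EE[\hX_{\alpha,\gamma}^{\gamma n}]\;=\;\prod_{k=1}^n\Big(\gamma\int_\alpha^1(u-\alpha)^\gamma\,u^{\gamma(k-1)-1}\,du\Big)^{-1},\qquad n\ge1.
\end{equation}
Suppose first $\gamma=1$. Set $Y=(1-\alpha)\hX_{\alpha,1}$, and let $U$ have density $\alpha(1-\alpha)^{-1}u^{-2}$ on $(\alpha,1)$. An integration by parts in \eqref{mom} gives $(1-\EE[U^n])\,\EE[Y^n]=n\,\EE[Y^{n-1}]$. Since $\EE[U^n]\to0$, the function $M(z)=\EE[e^{zY}]$ is analytic on $H=\{{\rm Re}\,z<1\}$, where it satisfies
$$(1-z)\,M(z)\;=\;\EE[M(zU)].$$

Assume that $Y$ is ID for a sequence of values of $\alpha$ tending to one. For these values we have $M=e^K$ on $H$, where $K'(z)=b+\int_0^\infty xe^{zx}\,\pi(dx)$ for some $b\ge0$ and some L\'evy measure $\pi$. The function $f_\alpha=(1-\alpha)K'$ is positive and non-decreasing on $(-\infty,1)$, and $|f_\alpha(z)|\le f_\alpha({\rm Re}\,z)$ on $H$. The random variable $V=(1-U)/(1-\alpha)$ has a density on $(0,1)$ with values in $[\alpha,1/\alpha]$, and the functional equation becomes
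\begin{equation}
\label{fe}
1-z\;=\;\EE\Big[\exp\Big(-z\int_0^Vf_\alpha\big(z-(1-\alpha)zy\big)\,dy\Big)\Big],\qquad z\in H.
\end{equation}
For $r\in(0,1)$, this implies
$$1-r\;\le\;\EE\big[e^{-rVf_\alpha(\alpha r)}\big]\;\le\;\frac1{\alpha r f_\alpha(\alpha r)}.$$
The functions $f_\alpha$ are hence bounded on each compact subset of $H$ as $\alpha\to1$. By Montel's theorem, a subsequence converges locally uniformly to an analytic function $f$. Setting $\lambda(z)=-zf(z)$ and passing to the limit in \eqref{fe}, we get
$$1-z\;=\;\int_0^1e^{\lambda(z)y}\,dy,\qquad\mbox{whence}\qquad e^{\lambda(z)}\;=\;1+(1-z)\lambda(z).$$
The change of variable $u=1/(1-z)$ maps $H$ onto $\{{\rm Re}\,u>0\}$. On this half-plane, the function $v(u)=u+\lambda(z)=u\,e^{\lambda(z)}$ is analytic and solves
\begin{equation}
\label{lam}
v(u)\,e^{-v(u)}\;=\;u\,e^{-u}.
\end{equation}
For real $u>1$ we have $\lambda(z)<0$, so that $v(u)\in(0,u)$ is the solution of \eqref{lam} which lies in $(0,1)$. In other words $v(u)=\mathcal{T}(ue^{-u})$, where
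$$\mathcal{T}(\zeta)\;=\;\sum_{n\ge1}\frac{n^{n-1}}{n!}\,\zeta^n$$
is analytic for $|\zeta|<1/e$ and continuous for $|\zeta|\le1/e$, with $\mathcal{T}(1/e)=1$. This identity extends analytically to the domain
$$\Omega\;=\;\{x+\ii y\;:\;x>1,\ |y|<\omega(x)\},\qquad \omega(x)\,=\,\sqrt{e^{2x-2}-x^2},$$
on which $|ue^{-u}|<1/e$. Along the boundary curve $u=x+\ii\,\omega(x)$, the number $ue^{-u}$ has modulus $1/e$ and argument $\arctan(\omega(x)/x)-\omega(x)$. As $x$ goes from $1$ to $\infty$ this argument goes continuously from $0$ to $-\infty$, and so takes the value $-2\pi$. We have thus found $u_0\in\partial\Omega$ such that ${\rm Re}\,u_0>1$ and $u_0e^{-u_0}=1/e$. By continuity $v(u_0)=1$, and differentiating \eqref{lam} at $u_0$ gives $0=(1-u_0)e^{-u_0}$, which is absurd. Hence $\hX_{\alpha,1}$ is not ID for any $\alpha$ close enough to one.

Fix such an $\alpha$. The moments \eqref{mom} are continuous in $\gamma$, and $\hX_{\alpha,1}$ has an exponential moment. By the method of moments, $\hX^\gamma_{\alpha,\gamma}$ and hence $\hX_{\alpha,\gamma}$ converge in law to $\hX_{\alpha,1}$ as $\gamma\to1$. Since the class of ID laws is weakly closed, $\hX_{\alpha,\gamma}$ is not ID for $\gamma$ close enough to one. The last statement follows because every GGC is ID, and so is every bell-shaped density by Corollary 1.4 in \cite{KS}.
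\qed

\section{Some further comments}

Theorem \ref{time} says in particular that the convolution square of an $M$-det ID law is $M$-det. One might think that this reflects the stability of $M$-det ID laws under convolution. The following proposition shows that there is no such stability. It is the counterpart of Mandelbrojt's theorem \cite{Man} that a smooth function is the sum of two quasi-analytic ones, and it rests on the same idea.

\begin{Prop}
Every L\'evy process with finite moments is the sum of two independent $M$-det L\'evy processes.
\end{Prop}

\begin{proof}
Given $1=R_0<R_1<\cdots$ tending to infinity, let $X'$ be the sum of those jumps of $X$ whose modulus lies in $[R_j,R_{j+1})$ for some odd $j$, and set $X''=X-X'$. These are independent L\'evy processes. We choose the $R_j$ by induction.

Suppose that $R_0,\ldots,R_j$ are fixed, and let $Y$ be that one of the two processes which receives no jump of modulus in $[R_j,R_{j+1})$. The process $Z$ obtained by removing from $Y$ its jumps of modulus at least $R_j$ is already determined, and it has exponential moments. Hence there is $n$ such that
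$$\sum_{k=1}^n\big(1+\EE[Z_1^{2k}]\big)^{-1/2k}\;>\;j.$$
The first $2n$ cumulants of $Y_1$ and $Z_1$ differ by at most $\int_{|x|\ge R_{j+1}}x^{2n}\,\nu(dx)$. If $R_{j+1}\ge R_j+1$ is large enough, the same inequality therefore holds for $Y_1$, whatever the later choices. In the end both $X'_1$ and $X''_1$ satisfy Carleman's condition, and we conclude by Theorem \ref{time}.
\end{proof}

For example, the lognormal distribution is ID and $M$-indet. By Theorem \ref{time} all its convolution roots are $M$-indet, and yet it is the convolution of two $M$-det ID laws.

\medskip

We finish with two questions which we have not settled. The first one is whether Theorem \ref{time} holds for L\'evy processes in $\RR^d$ with $d\ge2$. Our argument is one-dimensional, since it relies on the theorem of M.~Riesz and on the ordering of the zeros in Lemma \ref{LP}. The second one is to describe the set of parameters for which $\hX_{\alpha,\gamma}$ is ID. Theorem \ref{sun} excludes a region near $\alpha=\gamma=1$, but it leaves open the possibility that the conjectures of \cite{Sun} hold true when $\alpha$ or $\gamma$ is small.

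\end{document}
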